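\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}
\title{An Ultralocal Constraint Algebra for the First Order Einstein-Hilbert Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The secondary and tertiary first class constraints of the first order Einstein-Hilbert action in $d>2$ dimensions are recombined, locally and invertibly, so that no Poisson bracket contains a derivative of a delta function. The algebra is given in closed form and holds off the constraint surface. Two bounds are proved for recombinations that are regular at flat space and do not depend explicitly on the coordinates. An algebra of this kind needs at least $d-1$ pure gauge canonical pairs beyond the ADM variables, and this number is attained. If $d>3$, derivatives of the $2d$ constraints must appear in the coefficients of the delta function.
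\end{abstract}
\maketitle

The form of the constraint algebra of general relativity depends on which variables are retained and on which combinations of constraints are used. Ghalati and McKeon \cite{GM1,GM2} applied Dirac's procedure to the first order Einstein-Hilbert action without solving any first class constraint. They found $d$ secondary constraints $(\chi,\chi_i)$ and $d$ tertiary constraints $(\tau,\tau_i)$. The Poisson brackets (PBs) of the latter are ``non-local'', in that they contain derivatives of delta functions, and ref.\ \cite{GM1} closes by asking whether functions of these constraints have a simpler algebra. It was later shown \cite{Gh,KK,McK} that the tertiary constraints can be decoupled from the secondary ones. They then obey the hypersurface deformation algebra of the Dirac and Arnowitt-Deser-Misner (ADM) formulations \cite{ADM,Teit}, in which the derivatives of delta functions remain.

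Here we remove these derivatives. We call constraints $\Psi_\alpha$ \emph{ultralocal} if
\begin{equation}\label{ul}
\{\Psi_\alpha(x),\Psi_\beta(y)\}=F_{\alpha\beta}(x)\,\delta(x-y)\,,
\end{equation}
where $F_{\alpha\beta}$ may depend on the fields and their spatial derivatives. For every $d>2$ we construct $2d$ ultralocal constraints equivalent to $(\chi,\chi_i,\tau,\tau_i)$; their algebra is given in eqs.\ (\ref{A1})--(\ref{A5}). We then show, under regularity assumptions stated below, that no such set exists once the secondary constraints have been solved, as they are in the ADM approach. We also show that for $d>3$ the derivatives of constraints which occur in our $F_{\alpha\beta}$ cannot be avoided.

In vielbein formulations the constraints obey an ultralocal Poincar\'e algebra when $d=3$ \cite{d3}, and algebras of Poincar\'e type have been reported for $d=4$ \cite{d4}. These involve the $d(d-1)/2$ generators of local Lorentz transformations, which are absent here. Our construction draws on two older ideas. One is that displacements along a geodesic congruence commute, which underlies the use of Gaussian reference fluids and dust \cite{Gauss,BK}; related Abelian generators are discussed in refs.\ \cite{Mark,AM}. The other is Landau's observation \cite{Landau} that the velocity of a fluid has ultralocal commutators although its momentum density does not. We add no matter, since the metric components $g_{0\mu}$ can play the part of the fluid velocity.

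We start from the action of ref.\ \cite{GM1},
\begin{equation}\label{S}
S_d=\int d^dx\,h^{\mu\nu}\Big(G^\lambda_{\mu\nu,\lambda}+\frac{1}{d-1}G^\lambda_{\lambda\mu}G^\sigma_{\sigma\nu}-G^\lambda_{\sigma\mu}G^\sigma_{\lambda\nu}\Big)\,,
\end{equation}
in which $h^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$ and $G^\lambda_{\mu\nu}=\Gamma^\lambda_{\mu\nu}-\delta^\lambda_{(\mu}\Gamma^\sigma_{\nu)\sigma}$ are independent. The signature is $(-,+,\dots,+)$ and the surfaces of constant $x^0$ are spacelike. Let $h=h^{00}$, $h^i=h^{0i}$ and $H^{ij}=h^ih^j/h-h^{ij}$, with inverse $H_{ij}$. Eliminating the second class constraints leaves the canonical pairs $(h,\omega)$, $(h^i,\omega_i)$, $(H^{ij},\omega_{ij})$, and $d$ Lagrange multipliers with their momenta. These last momenta are the primary first class constraints. They commute with all the constraints below, so we set them aside. The other first class constraints are \cite{GM1}
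\begin{align}
\chi&=h^j_{,j}+h\,\omega-H^{jk}\omega_{jk}\,,\qquad \chi_i=h_{,i}-h\,\omega_i\,,\label{chi}\\
\tau_i&=h\Big(\frac1h H^{pq}\omega_{pq}\Big)_{,i}+H^{pq}\omega_{pq,i}-2(H^{pq}\omega_{qi})_{,p}\,,\\
\tau&=-H^{ij}_{,ij}-(H^{ij}\omega_j)_{,i}-\frac{d-3}{4(d-2)}H^{ij}\omega_i\omega_j+\frac{1}{2(d-2)}H_{kl}H^{kl}_{,i}H^{ij}\omega_j\nonumber\\
&\quad-\frac1h H^{ik}H^{jl}(\omega_{jk}\omega_{il}-\omega_{ik}\omega_{jl})+\frac12H^{jk}_{,i}H_{jl}H^{il}_{,k}+\frac14H^{ij}H_{kl,i}H^{kl}_{,j}\nonumber\\
&\quad+\frac{1}{4(d-2)}H^{ij}H_{kl}H^{kl}_{,i}H_{mn}H^{mn}_{,j}\,.
\end{align}

By a \emph{local function} we mean a smooth function of the canonical variables and finitely many of their spatial derivatives, with no explicit dependence on $x$. Two finite sets of constraints are \emph{equivalent} if each is obtained from the other by a matrix of differential operators whose coefficients are local functions. Test functions have compact support, and $C[\xi]=\int dx\,\xi^aC_a$. If $\xi$ and $\eta$ depend on the fields, the Leibniz rule gives
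\begin{equation}\label{leib}
\{C[\xi],C[\eta]\}=\{C[\xi],C[\eta]\}_{\rm fix}+C[\delta_\eta\xi-\delta_\xi\eta]+O(C^2)\,.
\end{equation}
Here ``fix'' means that $\xi$ and $\eta$ are held fixed, and $\delta_\eta=\{\,\cdot\,,C[\eta]\}_{\rm fix}$. The last term is quadratic in the constraints and contains the PB of $\xi$ with $\eta$. It is absent when these do not depend on the momenta.

We first pass to the coordinates $q_{ij}=g_{ij}$ and $u_\mu=g_{0\mu}$. Let $q$, $q^{ij}$, $\nabla$ and $R$ be the determinant, inverse, covariant derivative and scalar curvature of $q_{ij}$. Put $u^i=q^{ij}u_j$ and $N=(u^iu_i-u_0)^{1/2}$. Then
\begin{gather}
g^{00}=-\frac1{N^2}\,,\qquad g^{0i}=\frac{u^i}{N^2}\,,\qquad g^{ij}=q^{ij}-\frac{u^iu^j}{N^2}\,,\label{ginv}\\
h=-\frac{\sqrt q}{N}\,,\qquad h^i=-h\,u^i\,,\qquad hH^{ij}=q\,q^{ij}\,.
\end{gather}
New momenta are defined by
\begin{align}
\pi^{ij}\delta q_{ij}+p^\mu\delta u_\mu&=\Big(\omega+\frac{h^j_{,j}}{h}\Big)\delta h+\Big(\omega_i-\frac{h_{,i}}{h}\Big)\delta h^i+\omega_{ij}\,\delta H^{ij}\nonumber\\
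&=\frac1h\Big(\chi\,\delta h-\chi_i\,\delta h^i+\omega_{ij}\,\delta(q\,q^{ij})\Big)\,.\label{can}
\end{align}
This transformation is canonical, because the terms added to $\omega$ and $\omega_i$ integrate to the exact variation $-\delta\int dx\,h^jh_{,j}/h$. Comparing coefficients gives
\begin{gather}
p^0=\frac{\chi+u^i\chi_i}{2N^2}\,,\qquad p^i=q^{ij}\chi_j-2u^ip^0\,,\label{p}\\
\pi^{ij}=\tilde\pi^{ij}+(N^2q^{ij}+u^iu^j)\,p^0-u^{(i}q^{j)k}\chi_k\,,\qquad
\tilde\pi^{ij}=\frac qh\,(q^{ij}q^{kl}-q^{ik}q^{jl})\,\omega_{kl}\,.\label{pi}
\end{gather}
The inverse of eq.\ (\ref{p}) is $\chi=-2u_0p^0-u_ip^i$, $\chi_i=q_{ij}p^j+2u_ip^0$.

The ADM constraints built from $q_{ij}$ and $\pi^{ij}$ are
\begin{equation}
\cH=\pi^{ij}K_{ij}-\sqrt q\,R\,,\qquad \cH_i=-2\nabla_j\pi^j_i\,,\qquad
K_{ij}\equiv\frac1{\sqrt q}\Big(\pi_{ij}-\frac{q_{ij}\,\pi^k_k}{d-2}\Big)\,.
\end{equation}
Ghalati showed (ref.\ \cite{Gh}, Secs.\ III and IV) that $\tau_i=-\cH_i(q,\tilde\pi)$, and that $\tau$ equals $N\cH(q,\tilde\pi)$ up to terms with a factor $\chi_i$ or $\chi_{i,j}$. By eq.\ (\ref{pi}), $\pi^{ij}-\tilde\pi^{ij}$ is linear in the secondary constraints. Hence $(\chi,\chi_i,\tau,\tau_i)$ is equivalent to $(p^\mu,\cH,\cH_i)$. For $T[M,X]=\int dx\,(M\cH+X^i\cH_i)$ we have the standard relations \cite{ADM,Teit}
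\begin{align}
\{T[M,X],T[M',X']\}&=T\big[\,X^iM'_{,i}-X'^iM_{,i}\,,\ [X,X']^i+q^{ij}(MM'_{,j}-M'M_{,j})\,\big]\,,\label{hda}\\
\{q_{ij},T[M,X]\}&=2MK_{ij}+\nabla_iX_j+\nabla_jX_i\,.\label{dq}
\end{align}
This is as far as refs.\ \cite{Gh,KK,McK} simplify the algebra.

We now mix the secondary constraints back into the tertiary ones. With $\sigma=p^i_{,i}$\,, define
\begin{equation}\label{Phi}
\Phi_0=N\cH+u^i\cH_i-u_0\,\sigma\,,\qquad \Phi_i=\cH_i-u_i\,\sigma\,.
\end{equation}
Since $N\neq0$, the set $(p^\mu,\Phi_\mu)$ is equivalent to $(p^\mu,\cH,\cH_i)$. From eq.\ (\ref{Phi}),
\begin{equation}\label{du}
\{u_0,\Phi[\xi]\}=0\,,\qquad \{u_i,\Phi[\xi]\}=(u_\mu\xi^\mu)_{,i}\,.
\end{equation}
Therefore the quantities
\begin{equation}
w_{j0}=u_{0,j}\,,\qquad w_{jk}=u_{k,j}-u_{j,k}
\end{equation}
commute with every $\Phi_\mu$. As $\Phi_\mu$ contains no derivative of $u_\nu$, we also have $\{\Phi_\mu(x),p^\nu(y)\}=U_\mu^\nu\,\delta(x-y)$ with $U_\mu^\nu=\partial\Phi_\mu/\partial u_\nu$. Using eq.\ (\ref{ginv}),
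\begin{equation}\label{U}
\begin{gathered}
U_0^0=-\frac{\cH}{2N}-\sigma=\frac12\,(g^{0\mu}\Phi_\mu-\sigma)\,,\\
U_0^j=\frac{u^j\cH}{N}+q^{jk}\cH_k=g^{j\mu}\Phi_\mu\,,\qquad U_i^\nu=-\delta_i^\nu\,\sigma\,.
\end{gathered}
\end{equation}

To find the PB of $\Phi_0$ with itself we apply eq.\ (\ref{leib}) to $\Phi_0[f]=T[fN,fu]-\sigma[fu_0]$. Let $Z_i=ff'_{,i}-f'f_{,i}$\,, where $f'$ is a second test function. By eq.\ (\ref{hda}),
\begin{equation}\label{fix00}
\{\Phi_0[f],\Phi_0[f']\}_{\rm fix}=T\big[\,Nu^jZ_j\,,\ (N^2q^{ij}+u^iu^j)Z_j\,\big]\,.
\end{equation}
Let $\doteq$ denote equality up to terms in which $f'$ is not differentiated. By eqs.\ (\ref{dq}) and (\ref{du}), $\Phi_0[f']$ generates $\delta q_{ij}\doteq u_if'_{,j}+u_jf'_{,i}$\,, $\delta u_i\doteq u_0f'_{,i}$ and $\delta u_0=0$. Consequently
\begin{equation}\label{dN}
\delta u^i\doteq-(N^2q^{ij}+u^iu^j)f'_{,j}\,,\qquad \delta N\doteq-Nu^jf'_{,j}\,,\qquad \delta\sqrt q\doteq\sqrt q\,u^jf'_{,j}\,.
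\end{equation}
In the second term of eq.\ (\ref{leib}), the contributions omitted from eq.\ (\ref{dN}) are proportional to $ff'$ and drop out on antisymmetrizing. Those displayed give the negative of eq.\ (\ref{fix00}). Thus
\begin{equation}\label{00}
\{\Phi_0[f],\Phi_0[f']\}=0\,.
\end{equation}

For the PBs involving $\Phi_j$ we use $\cD[X]=\int dx\,(X^i\cH_i+p^\mu\cL_Xu_\mu)$, where $\cL_X$ is the spatial Lie derivative, $u_0$ being a scalar and $u_i$ a covector. This functional generates spatial diffeomorphisms, under which $\Phi_0$ is a scalar density and $\Phi_i$ a covector density. Since $\cL_Xu_0=X^jw_{j0}$ and $\cL_Xu_i=(X^ju_j)_{,i}+X^jw_{ji}$\,,
\begin{equation}\label{PhiD}
\int dx\,X^j\Phi_j=\cD[X]-\int dx\,X^jw_{j\nu}\,p^\nu\,.
\end{equation}
As $w_{j\nu}$ commutes with $\Phi_\mu$, the PB of $\Phi_\mu(x)$ with eq.\ (\ref{PhiD}) is $\cL_X\Phi_\mu-X^jw_{j\nu}U_\mu^\nu$. Together with eq.\ (\ref{00}), this gives
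\begin{gather}
\{\Phi[\xi],\Phi[\eta]\}=\int dx\,\Big[(\xi^i\eta^\mu_{,i}-\eta^i\xi^\mu_{,i})\,\Phi_\mu+\xi^\mu\eta^\nu E_{\mu\nu}\Big]\,,\label{PhiPhi}\\
E_{00}=0\,,\qquad E_{0j}=-E_{j0}=-w_{j\nu}U_0^\nu\,,\qquad E_{ij}=-w_{ij}\,\sigma\,.\label{E}
\end{gather}

The derivatives of test functions that remain in eq.\ (\ref{PhiPhi}) can be removed by dividing by a density. Let $\rho$ be a nowhere vanishing function of the canonical coordinates such that
\begin{equation}\label{drho}
\{\rho,\Phi[\xi]\}=\rho\,(\xi^i_{,i}+\theta_\mu\xi^\mu)
\end{equation}
for some local functions $\theta_\mu$. In eq.\ (\ref{leib}) take $\xi^\mu=\epsilon^\mu/\rho$ and $\eta^\mu=\epsilon'^\mu/\rho$, with $\epsilon$ and $\epsilon'$ independent of the fields. The coefficient of $\Phi_\mu$ in eq.\ (\ref{PhiPhi}) is then replaced by
\begin{align}
&\xi^i\eta^\mu_{,i}-\eta^i\xi^\mu_{,i}-\xi^\mu(\eta^i_{,i}+\theta_\nu\eta^\nu)+\eta^\mu(\xi^i_{,i}+\theta_\nu\xi^\nu)\nonumber\\
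&\qquad=(\xi^i\eta^\mu-\eta^i\xi^\mu)_{,i}+\theta_\nu(\xi^\nu\eta^\mu-\eta^\nu\xi^\mu)\,.
\end{align}
The derivative terms form a divergence. One integration by parts leaves
\begin{equation}\label{div}
\Big\{\frac{\Phi_\mu}{\rho}(x),\frac{\Phi_\nu}{\rho}(y)\Big\}=\frac1{\rho^2}\Big[(\partial_\nu-\theta_\nu)\Phi_\mu-(\partial_\mu-\theta_\mu)\Phi_\nu+E_{\mu\nu}\Big]\delta(x-y)\,,
\end{equation}
where here and below $\partial_\mu$ stands for $(0,\partial_i)$.

The density $\rho=\sqrt{-g}=N\sqrt q$ satisfies eq.\ (\ref{drho}). Indeed, eq.\ (\ref{dN}) shows that no derivative of $\xi^0$ enters its variation. We then obtain $\theta_0$ by setting $\xi^\mu=\delta^\mu_0$ in $\delta\rho=\frac12\rho\,g^{\mu\nu}\delta g_{\mu\nu}$\,, and the dependence on $\xi^j$ from eq.\ (\ref{PhiD}):
\begin{equation}\label{theta}
\begin{gathered}
\theta_0=g^{ij}(NK_{ij}+\nabla_iu_j)+g^{0i}u_{0,i}\,,\\
\theta_j=\frac{\rho_{,j}}{\rho}-a_j\,,\qquad a_j\equiv w_{j\nu}\frac{\partial\ln\rho}{\partial u_\nu}=g^{0k}w_{jk}+\frac12\,g^{00}w_{j0}\,.
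\end{gathered}
\end{equation}

We thus arrive at our main result. The constraints $(\chi,\chi_i,\tau,\tau_i)$ are equivalent to the $p^\mu$ of eq.\ (\ref{p}) together with
\begin{equation}\label{phi}
\phi_0=\frac{N\cH+u^i\cH_i-g_{00}\,p^k_{,k}}{\sqrt{-g}}\,,\qquad \phi_i=\frac{\cH_i-g_{0i}\,p^k_{,k}}{\sqrt{-g}}\,.
\end{equation}
With a factor $\delta(x-y)$ understood on each right side, their complete PB algebra is
\begin{align}
\{p^\mu,p^\nu\}&=0=\{\phi_0,\phi_0\}\,,\label{A1}\\
\{\phi_0,p^0\}&=\frac12\Big(g^{0k}\phi_k-\frac{p^k_{,k}}{\rho}\Big)\,,\qquad \{\phi_0,p^j\}=g^{jk}\phi_k\,,\label{A2}\\
\{\phi_i,p^0\}&=-\frac12\,g^{00}\phi_i\,,\qquad \{\phi_i,p^j\}=-g^{0j}\phi_i-\delta_i^j\,\frac{p^k_{,k}}{\rho}\,,\label{A3}\\
\{\phi_0,\phi_j\}&=\frac1\rho\Big[\phi_{0,j}+\theta_0\,\phi_j-w_{jk}\,g^{kl}\phi_l-\frac12\,w_{j0}\Big(g^{0k}\phi_k-\frac{p^k_{,k}}{\rho}\Big)\Big]\,,\label{A4}\\
\{\phi_i,\phi_j\}&=\frac1\rho\Big[\phi_{i,j}-\phi_{j,i}+a_j\phi_i-a_i\phi_j-w_{ij}\,\frac{p^k_{,k}}{\rho}\Big]\,.\label{A5}
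\end{align}
Eqs.\ (\ref{A2}) and (\ref{A3}) are the derivatives $\partial\phi_\mu/\partial u_\nu=U_\mu^\nu/\rho-\phi_\mu\,\partial\ln\rho/\partial u_\nu$\,. The PBs among the $\phi_\mu$ follow from eqs.\ (\ref{U}), (\ref{E}), (\ref{div}) and (\ref{theta}). No constraint has been set to zero and no gauge has been fixed.

The derivation from eq.\ (\ref{Phi}) onwards used no property of $\cH$ and $\cH_i$ other than eqs.\ (\ref{hda}) and (\ref{dq}). Eqs.\ (\ref{A1})--(\ref{A5}) therefore hold unchanged when a cosmological term or minimally coupled scalar fields are included in $\cH$ and $\cH_i$.

One structure function, $\theta_0$, depends on the momenta. This can be avoided by a second choice of variables. Take as coordinates $q_{ij}$, $h$ and $v_i=q_{ij}h^j/\sqrt q$, and again define their momenta by the right side of eq.\ (\ref{can}). The momenta of $h$ and $v_i$ are $P=\chi/h$ and $P^i=Nq^{ij}\chi_j$\,, and that of $q_{ij}$ differs from $\tilde\pi^{ij}$ by terms linear in $\chi_i$. Form $\Phi_\mu$, $U_\mu^j$ and $E_{\mu\nu}$ from these variables by replacing $(u_0,u_i,p^i)$ with $(-1,v_i,P^i)$ throughout, including in $N$ and $g^{\mu\nu}$. Eq.\ (\ref{PhiPhi}) then follows as before.

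The quantity $-hP_{,i}$ commutes with these $\Phi_\mu$ and generates spatial diffeomorphisms of $(h,P)$. Hence $\Phi_\mu-h\,\partial_\mu P$ also satisfies eq.\ (\ref{PhiPhi}), with the same $E_{\mu\nu}$. It satisfies eq.\ (\ref{drho}) with $\rho=h$ and $\theta_\mu=\partial_\mu h/h$. For $\psi_\mu=\Phi_\mu/h-\partial_\mu P$ we obtain, from eq.\ (\ref{div}) and by differentiation,
\begin{equation}\label{B}
\{\psi_\mu,\psi_\nu\}=\frac{\partial_\nu\psi_\mu-\partial_\mu\psi_\nu}{h}+\frac{E_{\mu\nu}}{h^2}\,,\qquad
\{\psi_\mu,P^j\}=\frac{U_\mu^j}{h}\,,\qquad \{\psi_\mu,P\}=-\frac{\Phi_\mu}{h^2}\,,
\end{equation}
while $P$ and $P^j$ commute among themselves. Here $\Phi_\mu=h(\psi_\mu+\partial_\mu P)$ is to be substituted on the right. So $(P,P^j,\psi_\mu)$ is a second ultralocal set equivalent to $(\chi,\chi_i,\tau,\tau_i)$, and its structure functions depend only on $h^{\mu\nu}$ and its first derivatives.

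We now ask how much of this structure is necessary. Consider the ADM phase space over $\mathbb R^{d-1}$ enlarged by $m$ pure gauge pairs $(y^A,p_A)$, with constraints $C_a=(\cH,\cH_i,p_A)$. The ADM formulation has $m=0$, and the constraints $(\chi,\chi_i,\tau,\tau_i)$ correspond to $m=d$. Let $\bar z$ be a flat configuration, with $q_{ij}=\delta_{ij}$, $\pi^{ij}=p_A=0$ and $y^A$ constant. Let $\Psi_\alpha$ be any finite set of constraints equivalent to $C_a$ near $\bar z$. Thus
\begin{equation}\label{AB}
\Psi=AC\,,\qquad C=B\Psi\,,
\end{equation}
where $A$ and $B$ are differential operators of any finite order, whose coefficients are local functions smooth near $\bar z$. We shall prove two statements.
\begin{itemize}
\item[(a)] If the $\Psi_\alpha$ are ultralocal, then $m\ge d-1$.
\item[(b)] If in addition there are exactly $d+m$ of them, and $F_{\alpha\beta}=c_{\alpha\beta}^\gamma\Psi_\gamma$ with local functions $c_{\alpha\beta}^\gamma$ smooth near $\bar z$, then $m\ge d(d-1)/2$.
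\end{itemize}

Both follow by linearizing about $\bar z$. For $\xi=(M,X^i,Y^A)$ and $s_{ij}=q_{ij}-\delta_{ij}$\,, the linear part of $C[\xi]$ is
\begin{equation}\label{lin}
C^{(1)}[\xi]=\int dx\,\Big[s_{ij}\,(\delta_{ij}M_{,kk}-M_{,ij})+2\pi^{ij}X_{(i,j)}+p_AY^A\Big]\,.
\end{equation}
As $d>2$, the transformation $\delta_\xi$ leaves $\bar z$ unchanged on an open set exactly when
\begin{equation}\label{kill}
M_{,ij}=0\,,\qquad X_{(i,j)}=0\,,\qquad Y^A=0
\end{equation}
there. We then say that $\xi$ is Killing on that set. Solutions of eq.\ (\ref{kill}) are at most linear in $x$. So for $\xi$ of compact support, $C^{(1)}[\xi]=0$ implies $\xi=0$.

Let $\bar A$ and $\bar B$ be the operators of eq.\ (\ref{AB}) evaluated at $\bar z$. They have constant coefficients. We denote formal adjoints by a dagger and write $\hat\epsilon=\bar A^\dagger\epsilon$. Linearizing $C[\xi]=C[A^\dagger B^\dagger\xi]$ gives
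\begin{equation}\label{inv}
\bar A^\dagger\bar B^\dagger=1\,.
\end{equation}

Next we apply eq.\ (\ref{leib}) to $\Psi[\epsilon]=C[A^\dagger\epsilon]$. The linear part of $\{\Psi[\epsilon],\Psi[\epsilon']\}$ is $C^{(1)}[W(\epsilon,\epsilon')]$, where
\begin{equation}\label{W}
W(\epsilon,\epsilon')=[\hat\epsilon,\hat\epsilon']+(\delta_{\hat\epsilon'}A^\dagger)\,\epsilon-(\delta_{\hat\epsilon}A^\dagger)\,\epsilon'\,.
\end{equation}
The bracket $[\,\cdot\,,\cdot\,]$ is the argument on the right of eq.\ (\ref{hda}), with $q^{ij}=\delta^{ij}$ and with vanishing $Y$ component. The variations are taken at $\bar z$. Because the coefficients of $A$ are local, the last two terms of eq.\ (\ref{W}) vanish on any open set where $\hat\epsilon$ and $\hat\epsilon'$ are both Killing.

Let $t_0=(1,0,0)$ and $t_j=(0,\delta^i_j,0)$ be the translations, and put $e_\mu=\bar B^\dagger t_\mu$. The $e_\mu$ are constant, and $\hat e_\mu=t_\mu$ by eq.\ (\ref{inv}). A Lorentz generator $\lambda$ is specified by constants $\lambda^0{}_i$ and $\lambda^j{}_i=-\lambda^i{}_j$\,. We associate with it $\epsilon_\lambda=\lambda^\mu{}_i\,x^ie_\mu$. Since $\bar A^\dagger$ has constant coefficients,
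\begin{equation}\label{epsl}
\hat\epsilon_\lambda=\big(\lambda^\mu{}_i\,x^i+k^\mu(\lambda)\big)\,t_\mu+\big(0,0,Y^A(\lambda)\big)\,,
\end{equation}
where the constants $k^\mu(\lambda)$ and $Y^A(\lambda)$ are linear in $\lambda$. Thus $\hat\epsilon_\lambda$ is Killing whenever the $m$ conditions $Y^A(\lambda)=0$ hold. Moreover,
\begin{equation}\label{poin}
[t_\mu,t_\nu]=0\,,\qquad [\hat\epsilon_\lambda,t_0]=-\lambda^0{}_j\,t_j\,,\qquad [\hat\epsilon_\lambda,t_j]=-\lambda^\mu{}_j\,t_\mu\,.
\end{equation}
Below, $\kappa$ is a test function equal to one near the origin.

To prove (a), suppose that $m<d-1$. There is then a pure boost, with $\lambda^0{}_i=b_i$ not all zero and $\lambda^j{}_i=0$, for which $Y^A(\lambda)=0$. Its parameter $\epsilon_\lambda=b_ix^i\,e_0$ is proportional to $e_0$ at every point. The matrix $F_{\alpha\beta}$ of eq.\ (\ref{ul}) is antisymmetric, so
\begin{equation}
\{\Psi[\kappa\epsilon_\lambda],\Psi[\kappa e_0]\}=\int dx\,\kappa^2\,b_ix^i\,e_0^\alpha e_0^\beta F_{\alpha\beta}=0\,.
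\end{equation}
As $W(\kappa\epsilon_\lambda,\kappa e_0)$ has compact support, it must vanish everywhere. But by eqs.\ (\ref{W}) and (\ref{poin}) it equals $-b_jt_j\ne0$ near the origin. This contradiction proves (a).

Under the hypotheses of (b), let $\bar c_{\alpha\beta}^\gamma$ be the constant values of the structure functions at $\bar z$, and put $\bar c(\epsilon,\epsilon')^\gamma=\bar c_{\alpha\beta}^\gamma\,\epsilon^\alpha\epsilon'^\beta$. Linearizing eq.\ (\ref{ul}) gives
\begin{equation}\label{Wc}
W(\epsilon,\epsilon')=\bar A^\dagger\,\bar c(\epsilon,\epsilon')\,.
\end{equation}
Now $\bar A^\dagger$ and $\bar B^\dagger$ are square matrices with commuting entries, so eq.\ (\ref{inv}) implies $\bar B^\dagger\bar A^\dagger=1$. Applying $\bar B^\dagger$ to eq.\ (\ref{Wc}) with $\epsilon=\kappa e_\mu$ and $\epsilon'=\kappa e_\nu$\,, we find near the origin that $\bar c(e_\mu,e_\nu)=\bar B^\dagger[t_\mu,t_\nu]=0$.

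Since $\bar c$ contains no derivatives, it follows that $\bar c(\kappa\epsilon_\lambda,\kappa e_j)=\kappa^2\lambda^\mu{}_i\,x^i\,\bar c(e_\mu,e_j)=0$. Hence $W(\kappa\epsilon_\lambda,\kappa e_j)=0$. If $Y^A(\lambda)=0$, this quantity equals $-\lambda^\mu{}_jt_\mu$ near the origin, and so $\lambda=0$. The linear map $\lambda\mapsto Y^A(\lambda)$ is therefore injective on the Lorentz algebra, which proves (b).

The bound in (a) is attained. The field $u_0$ commutes with $p^i$ and $\phi_\mu$, and $p^0$ does not occur in their PBs. We may therefore set $u_0=-1$ and discard $p^0$. This leaves $2d-1$ ultralocal constraints $(p^i,\phi_\mu)$ with $m=d-1$. In particular, $d-1$ is the exact number of pure gauge pairs needed, and the ADM phase space admits no ultralocal set of the kind considered. Retaining the secondary constraints, as was urged in ref.\ \cite{GM1}, is what makes the simplification possible.

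For $m=d$ the inequality in (b) fails whenever $d>3$. In these dimensions, no set of $2d$ constraints equivalent to $(\chi,\chi_i,\tau,\tau_i)$ near flat space can be ultralocal and also close on undifferentiated constraints. Eqs.\ (\ref{A1})--(\ref{A5}) contain only first derivatives of the constraints, so their order is the lowest possible. If the primary constraints are mixed in as well, then $m=2d$ and (b) gives the same conclusion for $d>5$. We have not decided that larger problem for $d=4$ and $d=5$.

\end{document}
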